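\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sched}[2]{\ensuremath{\mathrm{#1}\,|\,#2\,|\,C_{\max}}}
\newcommand{\Ppmtn}{\sched{P}{\mathsf{prec},\mathsf{pmtn},p_j=1}}
\newcommand{\Punit}{\sched{P}{\mathsf{prec},p_j=1}}
\newcommand{\Qprec}{\sched{Q}{\mathsf{prec}}}
\newcommand{\Qpmtn}{\sched{Q}{\mathsf{prec},\mathsf{pmtn}}}

\begin{document}
\title{Two Lower Bounds for Scheduling Problems\\ from One Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bazzi and Norouzi-Fard~\cite{BN15}. Under their hypothesis on $k$-partite graphs, the makespan of precedence-constrained jobs is NP-hard to approximate within $2-\epsilon$ on identical machines with preemption, even for unit jobs, and within any constant factor on related machines.

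Both bounds come from one reduction, which replaces each vertex by a constant number of identical independent jobs. Once two elementary lemmas have been proved, each bound follows by counting jobs and machines. The proof needs neither the chain gadgets used earlier for identical machines nor the analysis of which machines run which jobs used earlier for related machines. It also covers related machines with preemption.
\end{abstract}

\section{Introduction}
A basic task in scheduling is to finish a partially ordered set of jobs as early as possible on parallel machines. If the machines are identical, Graham's list scheduling~\cite{Gra66} is a $2$-approximation, with or without preemption. If they run at different speeds (the problem \Qprec{} in the notation of~\cite{GLLR79}), the known guarantees grow with the number $m$ of machines: $O(\log m)$ in~\cite{CS99,CB01}, and $O(\log m/\log\log m)$ in~\cite{Li17}. Whether a constant factor is possible is asked in both~\cite{SW99} and~\cite{WS11}.

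Bazzi and Norouzi-Fard~\cite{BN15} obtained lower bounds for both machine models from a hypothesis on layered graphs (Hypothesis~\ref{hyp:kpartite}), which extends a bipartite result of Bansal and Khot~\cite{BK09}. Informally, it is hard to tell whether the layers of a graph can be processed in a pipeline, or must be processed essentially one at a time. Their two reductions are built and analysed separately. For identical machines, every second layer is replaced by long chains, and both completeness and soundness have to follow the jobs along these chains. For related machines, the speeds are separated by factors larger than the size of a layer, and a lemma shows that any short schedule runs almost all jobs on their intended machines.

\paragraph{Our results}
We give a simpler, self-contained proof of the main theorem of~\cite{BN15}.

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp:kpartite}, the following are NP-hard:
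\begin{enumerate}
\item approximating \Qprec{} within any constant factor;
\item approximating \Ppmtn{} within any constant factor below $2$.
\end{enumerate}
\end{theorem}

In both cases a vertex simply becomes a set of identical independent jobs. In the YES Case, block $j$ of layer $i$ runs in time slot $i+j$. In the NO Case, every schedule splits into disjoint time windows, one for each layer. Two observations make this sufficient.
\begin{enumerate}
\item \emph{Chains are unnecessary.} A layer with one unit job per vertex uses few machines, yet its window has length at least $1$. A run of such layers therefore produces the delay for which chains were introduced, and it needs no analysis of its own.
\item \emph{It does not matter where the jobs run.} Inside the window of a layer we can give that layer all the machines and just bound the rate at which it is processed. Speeds that differ by constant factors are then enough.
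\end{enumerate}
Our instances have $O(n)$ jobs for layers of size $n$, compared with $n^{\Theta(k)}$ jobs in the reduction of~\cite{BN15} to related machines. Moreover, our YES schedules never preempt, while our NO bounds allow preemption. The same proof thus gives the first bound for \Qpmtn{} and the second for \Punit.

\paragraph{Further Related Work}
Our proof is a simplification of~\cite{BN15} and retains several of its ideas: copying vertices into jobs, geometric classes of speeds and sizes, the diagonal schedule, the alternation of busy and nearly idle periods, and looking at the time when most of a layer is complete. The fact that $N$ jobs can profit from at most $N$ machines at a time is the classical lower bound for preemptive scheduling on related machines; see~\cite{HLS77}.

Without preemption, Svensson~\cite{Sve11} had earlier proved the bound $2-\epsilon$ on identical machines from the variant of the Unique Games Conjecture in~\cite{BK09}. Recently, Jansen and Ohnesorge~\cite{JO26} proved it unconditionally, with or without preemption, which is stronger than the second part of Theorem~\ref{thm:main}. They derive a hard layered graph problem from the hardness of Uniform Sparsest Cut, and then adapt the reduction of~\cite{BN15}, keeping its chains. Our simplification concerns only the step from layered graphs to scheduling.

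For related machines, Davies et al.~\cite{DKRSTZ22} give a second route from Hypothesis~\ref{hyp:kpartite}, through scheduling with a unique eligible machine per job. It uses the lemma of~\cite{BN15} on intended machines, followed by the rounding of a fractional schedule. Guruswami, Ren and Tang~\cite{GRT26} showed that the unique-machine problem with unit jobs is NP-hard to approximate within any constant. Their instances have polynomially many machines, however, and the reduction of~\cite{DKRSTZ22} to \Qprec{} is exponential in that number.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the scheduling models. Section~\ref{sec:kpartite} states the hypothesis, the reduction and the two lemmas. Section~\ref{sec:lb} chooses the jobs and machines for each model and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
A job of size $p$ needs $p$ units of work, and a machine of speed $s$ supplies $s$ units of work per unit of time. At any moment a machine runs at most one job, and a job runs on at most one machine. For sets of jobs, $\mc{J}\prec\mc{J}'$ means that no job of $\mc{J}'$ may start until all jobs of $\mc{J}$ are complete. Schedules begin at time $0$, and the goal is to minimise the makespan, the time at which the last job is complete.

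On identical machines ($\mathrm{P}$) all speeds equal $1$; on related machines ($\mathrm{Q}$) they are part of the input. With preemption ($\mathsf{pmtn}$), a job may be interrupted at any real time and resumed on any machine. The notation $p_j=1$ means that all jobs have size $1$.

\section{Structured $k$-partite Problem}\label{sec:kpartite}
We consider graphs $G$ whose vertices form \emph{layers} $V_1,\dots,V_k$, each of size $n$, and whose edges join consecutive layers. Edges are directed from $V_{i-1}$ to $V_i$.

\begin{hypothesis}[\cite{BN15}]\label{hyp:kpartite}
For all fixed $\epsilon,\delta>0$ and integers $k,Q>1$, it is NP-hard to tell which of the following holds for such a graph.
\begin{itemize}
\item YES Case: Each layer $V_i$ has a partition into \emph{blocks} $V_{i,0},\dots,V_{i,Q-1}$, each of size at least $(1-\epsilon)n/Q$, such that every edge from $V_{i-1,j}$ to $V_{i,j'}$ has $j\le j'$.
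\item NO Case: For $1<i\le k$, any two sets $S\subseteq V_{i-1}$ and $T\subseteq V_i$ of size at least $\delta n$ are joined by an edge.\footnote{In~\cite{BN15} the sets have size $\delta n$. Reading this as $\lceil\delta n\rceil$ gives the same condition.}
\end{itemize}
\end{hypothesis}

From now on we fix an integer $q\ge2$ and use the hypothesis with
\[
Q=q+1,\qquad k=q(q+1),\qquad \epsilon=1/q^2,\qquad \delta=\epsilon/2 .
\]

\subsubsection{Reduction}
Given positive integers $a_i,p_i$ for $1\le i\le k$, replace every vertex $v\in V_i$ by a set $\mc{J}_v$ of $a_i$ jobs of size $p_i$. For every edge $(u,v)$, require $\mc{J}_u\prec\mc{J}_v$. The numbers $a_i,p_i$ and the machines are chosen in Section~\ref{sec:lb}; the next two lemmas do not depend on them.

\begin{lemma}[Completeness]\label{lem:yes}
In the YES Case, the vertices can be assigned to slots $1,\dots,k+q$ so that every edge leads to a strictly later slot, and slot $t$ holds only vertices of the layers $V_i$ with $t-q\le i\le t$, at most $n/q$ from each.
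\end{lemma}
\begin{proof}
Put the block $V_{i,j}$ in slot $i+j$, where $0\le j\le q$. An edge from $V_{i-1,j}$ to $V_{i,j'}$ has $i-1+j<i+j'$. Slot $t$ holds at most one block of each layer, and only if $0\le t-i\le q$. Subtracting the other $q$ blocks of its layer, we see that a block has size at most
\[
n-q\cdot\frac{(1-1/q^2)\,n}{q+1}=\frac nq .
\]
\qed
\end{proof}

Hence, if the jobs of each slot can be put on distinct machines on which they take one unit of time, then running slot $t$ during $[t-1,t]$ is a feasible non-preemptive schedule. Its makespan is at most $k+q=q(q+2)$.

\begin{lemma}[Soundness]\label{lem:no}
In the NO Case, every preemptive schedule has times $0=t_0<t_1<\dots<t_k$, with $t_k$ at most its makespan, such that for each $i$ at least a $1-1/q^2$ fraction of the jobs of layer $i$ run entirely within the \emph{window} $[t_{i-1},t_i]$.
\end{lemma}
\begin{proof}
Say that $v$ starts when the first job of $\mc{J}_v$ starts, and ends when all of $\mc{J}_v$ is complete. Let $t_i$ be the $\lceil\delta n\rceil$-th largest of the $n$ ending times in $V_i$. Then fewer than $\delta n$ vertices of $V_i$ end after $t_i$.

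Also, fewer than $\delta n$ vertices of $V_i$ start before $t_{i-1}$. This is clear for $i=1$. For $i>1$, at least $\delta n$ vertices of $V_{i-1}$ end at or after $t_{i-1}$. None of them has an edge to a vertex that starts before $t_{i-1}$, so the NO Case gives the claim.

The remaining vertices of $V_i$, more than $(1-2\delta)n=(1-1/q^2)n$ in number, start and end within $[t_{i-1},t_i]$. In particular $t_{i-1}<t_i$. \qed
\end{proof}

\section{Lower Bounds for Scheduling Problems}\label{sec:lb}
It remains to choose jobs and machines so that the jobs of a slot fit together, while the windows are long.

\subsection{\texorpdfstring{\Qprec}{Q|prec|Cmax}}\label{sec:related}
\begin{theorem}\label{thm:related}
Under Hypothesis~\ref{hyp:kpartite}, it is NP-hard to distinguish instances on related machines that have a non-preemptive schedule of makespan at most $q(q+2)$ from those in which every preemptive schedule has makespan at least $q^2(q+1)/4$.
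\end{theorem}

\subsubsection{Reduction}
For $1\le i\le k$, create a class $\mc{M}_i$ of $m_i=n(2q)^{k-i}$ machines of speed $q^i$, and set
\[
a_i=q(2q)^{k-i},\qquad p_i=q^i .
\]
The total speed of $\mc{M}_i$ is $R_i=m_iq^i=nq^k2^{k-i}$, which halves from each class to the next. Layer $i$ has $qm_i$ jobs, of total size $qR_i$.

\subsubsection{Completeness}
A slot of Lemma~\ref{lem:yes} has at most $(n/q)a_i=m_i$ jobs of layer $i$. Put them on distinct machines of $\mc{M}_i$, where they take one unit of time.

\subsubsection{Soundness}
We bound the rate at which layer $i$ can receive work. The classes $\mc{M}_i,\dots,\mc{M}_k$ supply less than $2R_i$ together. Every other machine has speed at most $q^{i-1}$, and at most $qm_i$ of them run jobs of layer $i$ at any moment, so they supply at most $qm_i\,q^{i-1}=R_i$. The rate is thus less than $3R_i$, and Lemma~\ref{lem:no} gives
\[
t_i-t_{i-1}\ \ge\ \frac{(1-1/q^2)\,qR_i}{3R_i}\ \ge\ \frac q4 .
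\]
Summing over the $k=q(q+1)$ windows proves Theorem~\ref{thm:related}. \qed

\subsection{\texorpdfstring{\Ppmtn}{P|prec,pmtn,pj=1|Cmax}}\label{sec:identical}
\begin{theorem}\label{thm:identical}
Under Hypothesis~\ref{hyp:kpartite}, it is NP-hard to distinguish instances with unit jobs on identical machines that have a non-preemptive schedule of makespan at most $q(q+2)$ from those in which every preemptive schedule has makespan at least $q(2q-1)$.
\end{theorem}

\subsubsection{Reduction}
Take $(q+1)n$ machines of speed $1$, and let all $p_i=1$. Call layer $i$ \emph{heavy} if $q+1$ divides $i$, and \emph{light} otherwise. Set $a_i=q^2$ for heavy layers and $a_i=1$ for light layers. There are $q$ heavy layers and $q^2$ light ones.

\subsubsection{Completeness}
Exactly one of any $q+1$ consecutive integers is divisible by $q+1$. A slot of Lemma~\ref{lem:yes} therefore meets at most one heavy layer and at most $q$ light layers. It has at most $(n/q)(q^2+q)=(q+1)n$ jobs, so each gets its own machine.

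\subsubsection{Soundness}
By Lemma~\ref{lem:no}, the window of a light layer contains a whole unit job, so its length is at least $1$. The window of a heavy layer contains at least $(q^2-1)n$ unit jobs on $(q+1)n$ machines, so its length is at least $q-1$. The makespan is at least $q^2+q(q-1)=q(2q-1)$, which proves Theorem~\ref{thm:identical}. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
For fixed $q$, both reductions run in polynomial time, since they create $O(n)$ jobs and machines with constant sizes and speeds. The gaps in Theorems~\ref{thm:related} and~\ref{thm:identical} are
\[
\frac{q(q+1)}{4(q+2)}\qquad\text{and}\qquad\frac{2q-1}{q+2},
\]
whether or not preemption is allowed. As $q$ grows, they tend to $\infty$ and to $2$ respectively. Given an approximation factor as in Theorem~\ref{thm:main}, fix $q$ so that the relevant gap exceeds it. An algorithm with that factor then separates the YES Case from the NO Case. \qed

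\section{Discussion}
We use Hypothesis~\ref{hyp:kpartite} with many layers and few blocks, whereas~\cite{BN15} takes $Q\gg k$. This asks for nothing more. Merging consecutive blocks turns a YES partition into $rQ$ blocks into one with $Q$ blocks and the same $\epsilon$, and the NO Case does not involve $Q$. Chains do remain useful when only two layers are available, as in the separate bound of $3/2$ that~\cite{BN15} derives from the bipartite result of~\cite{BK09}.

The scheduling arguments of Section~\ref{sec:lb} use the graph only through Lemmas~\ref{lem:yes} and~\ref{lem:no}. They apply to any hard layered graph problem that provides these slots and windows. It would be interesting to see which other machine models admit a choice of jobs with a large gap between the two.

\begin{thebibliography}{99}
\bibitem{BK09}
N.~Bansal and S.~Khot. Optimal long code test with one free bit. In \emph{FOCS}, 2009.

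\bibitem{BN15}
A.~Bazzi and A.~Norouzi-Fard. Towards tight lower bounds for scheduling problems. In \emph{ESA}, 2015. arXiv:1507.01906.

\bibitem{CB01}
C.~Chekuri and M.~A. Bender. An efficient approximation algorithm for minimizing makespan on uniformly related machines. \emph{J. Algorithms}, 41(2), 2001.

\bibitem{CS99}
F.~A. Chudak and D.~B. Shmoys. Approximation algorithms for precedence-constrained scheduling problems on parallel machines that run at different speeds. \emph{J. Algorithms}, 30(2), 1999.

\bibitem{DKRSTZ22}
S.~Davies, J.~Kulkarni, T.~Rothvoss, S.~Sandeep, J.~Tarnawski, and Y.~Zhang. On the hardness of scheduling with non-uniform communication delays. In \emph{SODA}, 2022. arXiv:2105.00111.

\bibitem{Gra66}
R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Technical Journal}, 45(9), 1966.

\bibitem{GLLR79}
R.~L. Graham, E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy~Kan. Optimization and approximation in deterministic sequencing and scheduling: a survey. \emph{Annals of Discrete Mathematics}, 5, 1979.

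\bibitem{GRT26}
V.~Guruswami, X.~Ren, and S.~Tang. Inapproximability of unique-machine precedence scheduling for unit-length jobs. arXiv:2607.26590.

\bibitem{HLS77}
E.~C. Horvath, S.~Lam, and R.~Sethi. A level algorithm for preemptive scheduling. \emph{J. ACM}, 24(1), 1977.

\bibitem{JO26}
K.~Jansen and F.~Ohnesorge. The approximation threshold for moldable precedence scheduling. arXiv:2612.48269.

\bibitem{Li17}
S.~Li. Scheduling to minimize total weighted completion time via time-indexed linear programming relaxations. In \emph{FOCS}, 2017.

\bibitem{SW99}
P.~Schuurman and G.~J. Woeginger. Polynomial time approximation algorithms for machine scheduling: ten open problems. \emph{J. Scheduling}, 2(5), 1999.

\bibitem{Sve11}
O.~Svensson. Hardness of precedence constrained scheduling on identical machines. \emph{SIAM J. Comput.}, 40(5), 2011.

\bibitem{WS11}
D.~P. Williamson and D.~B. Shmoys. \emph{The Design of Approximation Algorithms}. Cambridge University Press, 2011.
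\end{thebibliography}

\end{document}
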